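\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Infinitely many real solutions of the Einstein equations on full flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
B\"ohm, Wang and Ziller conjectured that the algebraic Einstein equations of a compact homogeneous space of equal rank have only finitely many real solutions. We show that this fails on the full flag manifold $G/T$ for all but finitely many compact simple groups $G$. The real solutions contain a manifold whose dimension grows linearly with the rank. The corresponding Einstein metrics are indefinite, and the question of finiteness for positive solutions is left open.
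\end{abstract}

The classification of homogeneous Einstein manifolds divides according to the sign of the scalar curvature. In the negative case, the structure results of Jablonski and Petersen \cite{JP} were followed by the proof of the Alekseevskii Conjecture by B\"ohm and Lafuente \cite{BL}. Every such space is now known to be a solvmanifold, and a solvable group carries at most one left-invariant Einstein metric up to isometry and scaling \cite{Heber,Lauret}. In the positive case uniqueness fails. The following substitute was proposed by B\"ohm, Wang and Ziller \cite{BWZ}.

\begin{quote}
\textbf{Finiteness Conjecture:} Let $G/H$ be a compact homogeneous space whose isotropy representation consists of pairwise inequivalent irreducible summands, e.g.\ let $\rank G=\rank H$. Then the algebraic Einstein equations have only finitely many real solutions.
\end{quote}

These equations form a square system of Laurent polynomials, with one unknown for each summand, and solutions are counted up to scaling. The general approach to the conjecture has been to count complex solutions. Graev \cite{Graev} bounded the number of isolated ones by the volume of a Newton polytope. Bettiol and Friedman \cite{BF} proved that all solutions are isolated when the parameters of the system are generic, and gave a discriminant whose non-vanishing guarantees this. The basic examples of equal rank are the full flag manifolds $G/T$, where $T$ is a maximal torus. For these, see \cite{Sakane}, and for numerical counts in low rank see \cite{GM,BF}. To our knowledge, no space of equal rank was known to have infinitely many real, or even complex, solutions.

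\subsection*{The conjecture in large rank.} We show that on full flag manifolds such behavior is the rule.

\begin{thm}\label{thm: main}
There is a constant $c>0$ with the following property. Let $G$ be any compact, connected, simple Lie group of sufficiently large rank. Then the real solutions of the algebraic equations $\Ric(g)=g$ on $G/T$ contain a smooth manifold of dimension at least $c\cdot\rank G$.
\end{thm}

A real solution is the same thing as a $G$-invariant, pseudo-Riemannian Einstein metric. Continuous families of indefinite Einstein metrics on certain non-compact simple groups were found by Derdzinski and Gal \cite{DG}; those families are finite unions of orbits of the automorphism group. The families of Theorem \ref{thm: main} are true moduli.

\begin{thm}\label{thm: moduli}
The metrics in Theorem \ref{thm: main} can be chosen so that
\begin{enumerate}
\item each of them is isometric to only finitely many of the others, and
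\item their index is at most $C\sqrt{\dim G/T}$, for a universal constant $C$.
\end{enumerate}
\end{thm}

\begin{remark}
All of our metrics are indefinite. Theorem \ref{thm: main} disproves the conjecture as it is stated in \cite{BWZ,BF}, but it does not decide whether $G/T$ has finitely many invariant Riemannian Einstein metrics. It does show that this cannot be proved by showing that the real or complex solutions are isolated. The rank required by our proof is very large, and we have not tried to optimize it.
\end{remark}

We regard an invariant metric as a weighting of the edges of a complete graph. On a large bipartite subgraph we place weights which depend on eight free parameters. The weights are arranged by means of an orthogonal design, so that the Einstein equations see only four averages of the parameters. What remains is a small system, which is solved by the implicit function theorem from an explicit limit. As an application, we obtain similar families on non-compact spaces, see Section \ref{sec: isometry}.

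\section{The Einstein equations}

Let $B$ be the Killing form of $\mathfrak g$ and write $\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak m_\alpha$. The planes $\mathfrak m_\alpha$ are pairwise inequivalent irreducible $T$-modules. Thus the invariant pseudo-Riemannian metrics are
$$g=\sum_{\alpha>0}x_\alpha(-B)|_{\mathfrak m_\alpha},\qquad x_\alpha\in\mathbb R\setminus\{0\},$$
and $\Ric(g)=r_\alpha g$ on $\mathfrak m_\alpha$ for some numbers $r_\alpha$. Put
\begin{equation}\label{eq: tau}
\tau(x;y,z)=1+\frac{x^2}{2yz}-\frac{y}{2z}-\frac{z}{2y}.
\end{equation}
We will often use that $\tau(x;y,y)=x^2/(2y^2)$ and $\tau(x;x,y)=1-y/(2x)$.

Let $[\alpha\beta\gamma]$ be the sum of the squares of the structure constants over $(-B)$-orthonormal bases of $\mathfrak m_\alpha,\mathfrak m_\beta,\mathfrak m_\gamma$. The standard formula for the Ricci tensor, see \cite[Lemma 1.1]{PS} or \cite[Section 2]{BF}, reads
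\begin{equation}\label{eq: Ricci}
r_\alpha x_\alpha=\frac12+\frac12\sum_{\{\beta,\gamma\}}[\alpha\beta\gamma]\,\bigl(\tau(x_\alpha;x_\beta,x_\gamma)-1\bigr),
\end{equation}
where the sum is over unordered pairs. This is an identity of rational functions, so it holds in every signature.

Only the types $A_{N-1}$, $B_N$, $C_N$ and $D_N$ concern us. The constant $[\alpha\beta\gamma]$ vanishes unless $\pm\alpha\pm\beta\pm\gamma=0$ for some signs. Its non-zero values are $1/N$ in type $A$, $1/(2N-1)$ in type $B$, and $1/(2N-2)$ in type $D$. In type $C$ the value is $1/(N+1)$ if one of the roots is long, and $1/(2N+2)$ otherwise; cf.\ \cite{Sakane}.

Give the root $e_i-e_j$, and also $e_i+e_j$ when it occurs, the weight $x_{ij}=x_{ji}$. Give the root $e_i$ in type $B$, or $2e_i$ in type $C$, the weight $z_i$. We think of $x_{ij}$ as a weight on the edge $ij$ of the complete graph with $N$ vertices.

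\begin{lemma}\label{lemma: equations}
Let $c_G=2N,\ 2N-1,\ 2N+2,\ 2N-2$ and $\theta=2,\ 1,\ 3,\ 1$ in types $A,B,C,D$, respectively. Then $\Ric(g)=(\lambda/c_G)\,g$ if and only if
\begin{equation}\label{eq: E}
\lambda x_{ij}=\theta+\sum_{k\ne i,j}\tau(x_{ij};x_{ik},x_{jk})+E_{ij}\qquad\text{for all } i\ne j,
\end{equation}
together with the equations for the $z_i$ displayed below. Here $E_{ij}=0$ in types $A$ and $D$, and otherwise
\begin{align}
\text{type }B:&& E_{ij}&=\tfrac12\,\tau(x_{ij};z_i,z_j), & \lambda z_i&=\tfrac12+\sum_{k\ne i}\tau(z_i;x_{ik},z_k),\label{eq: B}\\
\text{type }C:&& E_{ij}&=-\frac{z_i+z_j}{2x_{ij}}, & \lambda z_i&=2+\frac{z_i^2}{2}\sum_{k\ne i}x_{ik}^{-2}.\label{eq: C}
\end{align}
\end{lemma}

\begin{proof}
For each $k\ne i,j$, the root $e_i\pm e_j$ lies in one triple involving the index $k$ in type $A$, and in two such triples in the other types. The remaining triples are $\{e_i\pm e_j,e_i,e_j\}$ in type $B$ and $\{e_i-e_j,e_i+e_j,2e_i\}$ in type $C$. Substitute these in \eqref{eq: Ricci} and multiply by $c_G$.
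\end{proof}

\section{Orthogonal designs}

The sum in \eqref{eq: E} consists of inner products between rows of the matrices $(x_{ij})$ and $(1/x_{ij})$. Our tool for controlling these is the following theorem of Ghaderpour and Kharaghani \cite{GK}; see also \cite{Gh}. We state only the case of equal weights.

\begin{thm}[Ghaderpour--Kharaghani]\label{thm: OD}
Given $K$, for every sufficiently large $d$ there is a square matrix $W(t)$ of order $m=2^dK$, with all entries in $\{\pm t_1,\dots,\pm t_K\}$, such that
$$W(t)W(t)^T=2^d(t_1^2+\dots+t_K^2)\,Id .$$
\end{thm}

Since $W$ is square, the same identity holds for $W^TW$. We need a version in which the signs are replaced by translations of a finite group.

From now on, $\Phi$ is the field with $128$ elements, and $\bar f$ denotes the mean of a function $f$ on $\Phi$. Let $\Gamma$ be a finite set, and let $\gamma(I,J)\in\Gamma$ and $h(I,J)\in\Phi$ be given for $1\le I,J\le v$. A family $(f_\gamma)_{\gamma\in\Gamma}$ of real functions on $\Phi$ then defines a square matrix $F$ of order $n=128v$ by
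\begin{equation}\label{eq: F}
F_{(I,p),(J,p')}=f_{\gamma(I,J)}\bigl(p+p'+h(I,J)\bigr),\qquad p,p'\in\Phi .
\end{equation}

\begin{lemma}\label{lemma: design}
For arbitrarily large $v$, the arrays $\gamma$ and $h$ can be chosen with the following properties.
\begin{enumerate}
\item All elements of $\Gamma$ occur equally often in each row and in each column of $\gamma$.
\item Let $F,F'$ come from families $(f_\gamma),(f'_\gamma)$ whose means $\bar f,\bar f'$ do not depend on $\gamma$. Then the entries of $FF'^T+F'F^T$ and of $F^TF'+F'^TF$ in a position $((I,p),(I',p'))$ with $I\ne I'$ are equal to $2n\bar f\bar f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ from Theorem \ref{thm: OD}, with variables indexed by $\Gamma$, and write $W_{ij}=(-1)^{b_{ij}}t_{\gamma(i,j)}$ with $b_{ij}\in\{0,1\}$. Let $I=(i,y)$ and $J=(j,y')$ range over $\{1,\dots,m\}\times\Phi^m$, and set
$$\gamma(I,J)=\gamma(i,j),\qquad h(I,J)=y\cdot y'+(y'_i)^2+\sum_k b_{kj}\,y_k^2 .$$
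Property (i) follows from the diagonal entries of $WW^T$ and $W^TW$.

For an additive character $\chi$ of $\Phi$, let $W_\chi(t)$ be the matrix with entries $\chi(h(I,J))\,t_{\gamma(I,J)}$. If $\chi$ is non-trivial, then $\chi(p)=(-1)^{\Tr(a^2p)}$ for some $a\ne0$, where $\Tr$ is the trace to $\mathbb F_2$. Let $e_i$ be the standard basis of $\Phi^m$ and let $b_j=(b_{kj})_k\in\Phi^m$. As $\Tr(p^2)=\Tr(p)$ and $\Tr(1)=1$, we have
$$\chi(h(I,J))=(-1)^{b_{ij}}\,\chi\bigl((y+a^{-1}e_i)\cdot(y'+a^{-1}b_j)\bigr).$$
So, up to permutations of rows and columns, $W_\chi(t)$ is the Kronecker product of $W(t)$ with the Hadamard matrix $(\chi(y\cdot y'))$. By polarization, $W_\chi(t)W_\chi(t')^T+W_\chi(t')W_\chi(t)^T$ is a scalar matrix for all $t,t'$.

Expand $f_\gamma=\sum_\chi t^\chi_\gamma\,\chi$. Then $F=\sum_\chi W_\chi(t^\chi)\otimes E_\chi$, where $E_\chi=(\chi(p+p'))_{p,p'}$, and similarly for $F'$. The matrices $E_\chi$ are symmetric, $E_\chi^2=128E_\chi$, and $E_\chi E_{\chi'}=0$ for $\chi\ne\chi'$. Hence only the trivial character contributes to the entries of $FF'^T+F'F^T$ with $I\ne I'$, and it contributes $2n\bar f\bar f'$. The same argument applies to the transposes.
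\end{proof}

\section{Einstein metrics on $G/T$}

Our metrics are assembled from many copies of one weighted graph, which we call a cluster. Geometrically, each cluster is a small fiber in a homogeneous fibration, as in the constructions of Jensen \cite{Jensen} and D'Atri--Ziller \cite{DZ}. The parameter $D$ below records the effect of the vertices outside the cluster. The number $R$ is needed only in type $C$.

\begin{prop}\label{prop: cluster}
Let $\theta\in\mathbb R$ and $\delta\in\{0,2\}$. There exist a finite set $\Omega$ and smooth functions $\lambda>0$, $R$, $\varrho$ of $D$, defined near $D=0$, with the following property. For each such $D$ there is a $4$-dimensional manifold of symmetric arrays $(x_{ij})_{i\ne j\in\Omega}$ of non-zero real numbers satisfying, for all $i\ne j$,
\begin{align}
\lambda x_{ij}&=\theta+\frac D2x_{ij}^2-\frac R{x_{ij}}+\sum_{k\ne i,j}\tau(x_{ij};x_{ik},x_{jk}),\label{eq: cluster}\\
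\lambda R&=\delta+\frac{R^2}2\Bigl(D+\sum_{k\ne i}x_{ik}^{-2}\Bigr),\label{eq: R}\\
\varrho&=\sum_{k\ne i}x_{ik}.\label{eq: row sum}
\end{align}
If $\delta=0$, then $R\equiv0$.
\end{prop}

We first deduce the main theorem and then return to the proof of the proposition.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\theta$ from Lemma \ref{lemma: equations}. Take $\delta=2$ in type $C$ and $\delta=0$ otherwise. Put $M=|\Omega|$, $\kappa=\lfloor N/(5M)\rfloor$ and $\varepsilon=\kappa M/N$, so that $\varepsilon\to1/5$ as $N\to\infty$. Divide the $N$ vertices into $\kappa$ copies of $\Omega$ and $e=(1-\varepsilon)N$ remaining vertices.

On each cluster choose, independently, any array from Proposition \ref{prop: cluster}, using the same $D$ for all of them. Give the weight $w_1$ to edges between different clusters, $w_2$ to edges between a cluster and a remaining vertex, and $w_3$ to edges between remaining vertices. In types $B$ and $C$, let $z_i=z$ on the clusters and $z_i=z'$ elsewhere. In type $C$, take $z=R(D)$.

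For an edge inside a cluster, \eqref{eq: E} is precisely \eqref{eq: cluster}, provided that
\begin{equation}\label{eq: D}
D=\frac{(\kappa-1)M}{w_1^2}+\frac e{w_2^2},
\end{equation}
where in type $B$ the term $1/(2z^2)$ is added on the right. In type $C$, the equation for $z$ is then \eqref{eq: R}. By \eqref{eq: row sum}, the equations for the other edges are
\begin{align*}
\lambda w_1&=\theta+2(M-1)-\frac{\varrho}{w_1}+\frac{(\kappa-2)M}2+\frac{e\,w_1^2}{2w_2^2}+E_1,\\
\lambda w_2&=\theta+M-1-\frac{\varrho}{2w_2}+(\kappa-1)M\Bigl(1-\frac{w_1}{2w_2}\Bigr)+(e-1)\Bigl(1-\frac{w_3}{2w_2}\Bigr)+E_2,\\
\lambda w_3&=\theta+\frac{e-2}2+\frac{\kappa M\,w_3^2}{2w_2^2}+E_3,
\end{align*}
where $E_1,E_2,E_3$ are the corresponding values of $E_{ij}$. In type $B$, the cluster containing $i$ contributes $M-1-\varrho/(2z)$ to the sum in \eqref{eq: B}. Thus none of the equations still to be solved depends on which arrays were chosen.

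Write $w_\nu=N\omega_\nu/(2\lambda)$, and in type $B$ write $(z,z')=N(\zeta_1,\zeta_2)/(2\lambda)$. Multiply the equations for these unknowns by $2/N$. All equations then extend smoothly to $1/N=0$, with $1/N$ and $\varepsilon$ regarded as parameters. At $1/N=0$, equation \eqref{eq: D} becomes $D=0$. In terms of $X=\omega_1/\omega_2$ and $Y=\omega_3/\omega_2$, the three edge equations become
$$\omega_2=\frac\varepsilon X+(1-\varepsilon)X,\qquad \omega_2=2-\varepsilon X-(1-\varepsilon)Y,\qquad \omega_2=\frac{1-\varepsilon}Y+\varepsilon Y.$$
Eliminating $\omega_2$ leaves
$$\frac\varepsilon X+X+(1-\varepsilon)Y=2,\qquad \varepsilon X+\frac{1-\varepsilon}Y+Y=2 .$$
For $\varepsilon=\frac15$ these have the solution $X=\frac13$, $Y=\frac43$, with $\omega_2=\frac{13}{15}$. The Jacobian determinant there is $-\frac45\cdot\frac{11}{20}-\frac45\cdot\frac15=-\frac35$.

In type $C$, the equation for $z'$ becomes $\lambda z'=2$. In type $B$, the equations for $z,z'$ become
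\begin{align*}
2\varepsilon\,\tau(\zeta_1;\omega_1,\zeta_1)+2(1-\varepsilon)\,\tau(\zeta_1;\omega_2,\zeta_2)-\zeta_1&=0,\\
2\varepsilon\,\tau(\zeta_2;\omega_2,\zeta_1)+2(1-\varepsilon)\,\tau(\zeta_2;\omega_3,\zeta_2)-\zeta_2&=0 .
\end{align*}
These are solved by $(\zeta_1,\zeta_2)=(\omega_2,\omega_3)$. Their Jacobian matrix in $(\zeta_1,\zeta_2)$ at this point is the invertible matrix
$$\frac1{\omega_2}\begin{pmatrix}2/5&-4/5\\-16/45&4/15\end{pmatrix}.$$

In every type, the full Jacobian is therefore block triangular and invertible. The implicit function theorem gives a solution for all large $N$, in which $D$ is small and $w_1,w_2,w_3$, as well as $z,z'$ when present, are positive. (In type $C$, $z=R>0$ follows from \eqref{eq: R} and $D>0$.) Letting the arrays on the clusters vary, we obtain a manifold of dimension $4\kappa$ of metrics with $\Ric(g)=(\lambda/c_G)g$, all with the same $\lambda>0$. Multiplying them by $\lambda/c_G$ gives $\Ric(g)=g$. As $M$ does not depend on $N$, the theorem follows.
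\end{proof}

\subsection{Constructing the cluster}
We now prove Proposition \ref{prop: cluster}. Fix additive subgroups
$$0=\Phi_0\subset\Phi_1\subset\Phi_2\subset\Phi_3\subset\Phi_4=\Phi\qquad\text{of orders }1,\ 4,\ 8,\ 16,\ 128.$$
We say that $p,p'\in\Phi$ are at \emph{level} $\ell$ if $p+p'\in\Phi_\ell\setminus\Phi_{\ell-1}$. Let $\Gamma$ be the group of all permutations of $\Phi$ which preserve levels. It is an iterated wreath product of symmetric groups, and it is transitive on the ordered pairs of each level. Apply Lemma \ref{lemma: design} to this $\Gamma$. The number $n=128v$ will be taken large.

The set $\Omega$ consists of two copies of $\{1,\dots,v\}\times\Phi$, called the rows and the columns. Two distinct rows $(I,p)$, $(I',p')$ are at level $5$ if $I\ne I'$, and at the level of $p,p'$ otherwise. The same convention applies to columns. The number of rows at level $\ell$ from a given row is $d_\ell$, where
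$$(d_1,\dots,d_5)=(3,\ 4,\ 8,\ 112,\ n-128).$$

An edge of level $\ell$ between two rows, or between two columns, receives a weight $a_\ell$. We impose
\begin{equation}\label{eq: a}
a_2=1,\qquad \frac1{a_1}+1=\frac2{a_4},\qquad a_1+2+R=4a_4 .
\end{equation}
These give $a_1^2-(5-R)a_1+2+R=0$, and we take the larger root. Thus $a_1$ and $a_4$ are smooth functions of $R$ near $0$, with values at $R=0$
$$r=\frac{5+\sqrt{17}}2\qquad\text{and}\qquad s=\frac{r+2}4 .$$
Define $\mu$, $\xi$, $\pi$ and $\pi'$ by
\begin{equation}\label{eq: pi}
\mu=a_1-R,\qquad \xi=\frac{\lambda}{16(a_4-a_3)},\qquad \pi+\pi'=a_3a_4,\qquad \pi\pi'=-\frac{\mu a_3a_4}{\lambda}.
\end{equation}
In our solution $\lambda,\mu,a_3,a_4$ will be positive and $a_3\ne a_4$. So $\pi,\pi'$ are real, and we order them so that $\pi<0<\pi'$.

The free parameters are non-zero numbers $u_1,\dots,u_8$, one for each coset of $\Phi_3$. Put $u_\nu'=\xi/u_\nu$. We define a function $\varphi$ on $\Phi$ as follows. The $\nu$-th coset of $\Phi_3$ consists of two cosets of $\Phi_2$. On the first and on the second of these, $\varphi$ takes as its values the two roots of
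\begin{equation}\label{eq: quadratics}
x^2-2\pi u_\nu x+\pi=0\qquad\text{and}\qquad x^2-2\pi'u'_\nu x+\pi'=0,
\end{equation}
respectively, each root being taken twice on each coset of $\Phi_1$. The roots are non-zero, and we check at the end that they are real. Let $\psi=1/\varphi$. On a coset of $\Phi_1$ of the first kind, $\psi$ has mean $u_\nu$ and $\varphi$ has mean $\pi u_\nu$. On one of the second kind, the means are $u'_\nu$ and $\pi'u'_\nu$.

Finally, the edges between rows and columns are weighted by the matrix \eqref{eq: F} of the family $f_\gamma=\varphi\circ\gamma$. The reciprocals of these weights form the matrix of the family $\psi\circ\gamma$.

\subsection{The edges between rows and columns}
The next lemma is the source of the moduli. The parameters enter the equation of such an edge only through $\bar\varphi$, $\bar\psi$ and the constant product $u_\nu u'_\nu$.

\begin{lemma}\label{lemma: cross edges}
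Let $S=128/a_4+(n-128)/a_5$ and $S'=128a_4+(n-128)a_5$. Suppose that
\begin{equation}\label{eq: means}
S\bar\psi=-\frac D2,\qquad S\bar\varphi+S'\bar\psi=2n-2+\theta .
\end{equation}
Then \eqref{eq: cluster} holds for every edge between a row and a column.
\end{lemma}

\begin{proof}
Let the edge join the row $i$ to the column $j$. By \eqref{eq: F}, its weight is $x=\varphi(p)$ for a certain $p\in\Phi$. For $\ell\le4$, as $k$ runs over the rows at level $\ell$ from $i$, the weight $x_{kj}$ runs over the values $\varphi(p')$ with $p'$ at level $\ell$ from $p$. This is because translations and elements of $\Gamma$ preserve levels. Over the rows at level $5$, the means of $x_{kj}$ and $1/x_{kj}$ are $\bar\varphi$ and $\bar\psi$. The same statements hold for the columns.

For a function $f$ on $\Phi$ and numbers $b=(b_1,\dots,b_5)$, put
$$\Sigma_bf=\sum_{\ell\le4}b_\ell\sum_{p'\text{ at level }\ell\text{ from }p}f(p')+(n-128)\,b_5\bar f .$$
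Adding the contributions of the rows and the columns, \eqref{eq: tau} gives
$$\sum_{k\ne i,j}\tau(x;x_{ik},x_{jk})=2n-2+x^2\,\Sigma_{1/a}\psi-\Sigma_{1/a}\varphi-\Sigma_a\psi .$$
Let $f$ be $\varphi$ or $\psi$. Let $f_0$ be its mean on $p+\Phi_1$, which is also its mean on $p+\Phi_2$, and let $f_1$ be its mean on the other half of $p+\Phi_3$. Then
$$\Sigma_bf=-b_1f(p)+(4b_1+4b_2-8b_4)f_0+8(b_3-b_4)f_1+\bigl(128b_4+(n-128)b_5\bigr)\bar f .$$
By \eqref{eq: a}, the coefficient of $f_0$ is $0$ for $b=1/a$ and is $2\mu$ for $b=a$.

By the symmetry between primed and unprimed quantities, we may assume that $x$ solves the first equation in \eqref{eq: quadratics}; we drop the index $\nu$. Put $\eta=8(1/a_3-1/a_4)$, so that $8(a_4-a_3)=\eta(\pi+\pi')$. By \eqref{eq: means}, the terms containing $\bar\varphi$ and $\bar\psi$ cancel $2n-2+\theta+Dx^2/2$. The right-hand side of \eqref{eq: cluster} is therefore
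$$\eta u'(x^2-\pi')+\eta(\pi+\pi')u'-\mu\Bigl(2u-\frac1x\Bigr).$$
Now $x^2+\pi=2\pi ux$ and $2u-1/x=x/\pi$, while $2\eta uu'=2\eta\xi=\lambda/(a_3a_4)$. So, by \eqref{eq: pi}, this expression equals
$$\Bigl(\frac{\lambda\pi}{a_3a_4}-\frac\mu\pi\Bigr)x=\frac{\lambda(\pi+\pi')}{a_3a_4}\,x=\lambda x.$$
\end{proof}

\subsection{The remaining edges}
Write $\av{\cdot}$ for the average over $\nu=1,\dots,8$. Consider the four quantities $\bar\psi,\bar\varphi,P_2,Q_2$ given by
\begin{equation}\label{eq: moments}
\begin{aligned}
2\bar\psi&=\av u+\av{u'},\qquad& 2P_2&=\av{u^2}+\av{u'^2},\\
2\bar\varphi&=\pi\av u+\pi'\av{u'},\qquad& 2Q_2&=\pi\av{u^2}+\pi'\av{u'^2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma: Gram}
Let $i,j$ be two rows at level $\ell$. The means over all columns $k$ of
$$\frac1{x_{ik}x_{jk}}\qquad\text{and}\qquad\frac12\Bigl(\frac{x_{ik}}{x_{jk}}+\frac{x_{jk}}{x_{ik}}\Bigr)$$
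are $P_\ell$ and $Q_\ell$, respectively, where $P_2,Q_2$ are as above and
\begin{align*}
P_1&=\frac13\Bigl(2P_2-\frac\lambda{2\mu}\Bigr),& Q_1&=\frac13(4Q_2-1),\\
P_3&=\xi,& Q_3&=\frac12a_3a_4\,\xi,\\
P_4&=\frac1{14}(16\bar\psi^2-P_2-P_3),& Q_4&=\frac1{14}(16\bar\varphi\bar\psi-Q_2-Q_3),\\
P_5&=\bar\psi^2,& Q_5&=\bar\varphi\bar\psi .
\end{align*}
The mean of $x_{ik}^{-2}$ is $2P_2+\lambda/(2\mu)$. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
For $\ell=5$ this is Lemma \ref{lemma: design}(ii). Let $\ell\le4$. By Lemma \ref{lemma: design}(i) and the transitivity of $\Gamma$, the two means are those of $\psi(p)\psi(p')$ and $\varphi(p)\psi(p')$ over the ordered pairs $(p,p')$ of level $\ell$. For $\ell=2,3$, the formulas follow at once from the means of $\varphi$ and $\psi$ on the cosets of $\Phi_1$.

For $\ell=1$, take a coset of $\Phi_1$ with parameters $\pi,u$. On it we have $\sum\psi=4u$, $\sum\varphi=4\pi u$, $\sum\psi^2=8u^2-4/\pi$ and $\sum\varphi\psi=4$. So the two means over its $12$ ordered pairs are $(2u^2+1/\pi)/3$ and $(4\pi u^2-1)/3$. Average over all cosets and use $1/\pi+1/\pi'=-\lambda/\mu$. The same computation gives the mean of $\psi^2$.

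For $\ell=4$, let $\psi_\nu=(u_\nu+u'_\nu)/2$ and $\varphi_\nu=(\pi u_\nu+\pi'u'_\nu)/2$ be the means on the cosets of $\Phi_3$. Then
$$56P_4=64\bar\psi^2-\sum_\nu\psi_\nu^2,\qquad 56Q_4=64\bar\varphi\bar\psi-\sum_\nu\varphi_\nu\psi_\nu ,$$
and the two sums are $4(P_2+P_3)$ and $4(Q_2+Q_3)$.
\end{proof}

Sorting the third vertex $k$ by level, we see that for an edge of level $\ell$ equation \eqref{eq: cluster} reads
\begin{equation}\label{eq: level}
\begin{aligned}
\lambda a_\ell={}&\theta+\frac D2a_\ell^2-\frac R{a_\ell}+\sum_{m<\ell}d_m\Bigl(2-\frac{a_m}{a_\ell}\Bigr)+\frac{d_\ell-|\Phi_{\ell-1}|}2\\
&+\frac{a_\ell^2}2\sum_{m>\ell}\frac{d_m}{a_m^2}+n\Bigl(1+\frac{a_\ell^2}2P_\ell-Q_\ell\Bigr).
\end{aligned}
\end{equation}
Moreover, for every $i\in\Omega$,
\begin{equation}\label{eq: sums}
\sum_{k\ne i}x_{ik}=\sum_\ell d_\ell a_\ell+n\bar\varphi,\qquad 
\sum_{k\ne i}x_{ik}^{-2}=\sum_\ell\frac{d_\ell}{a_\ell^2}+n\Bigl(2P_2+\frac\lambda{2\mu}\Bigr).
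\end{equation}

\subsection{Solving the reduced system}
For the moment we forget the $u_\nu$, and \emph{define} $\bar\varphi,\bar\psi$ by \eqref{eq: means}. Then \eqref{eq: level} and \eqref{eq: R} are six equations for the six unknowns $\lambda,a_3,a_5,P_2,Q_2,R$. Introduce new unknowns $L,t,\beta,P,Q,\zeta$ by
$$\sigma=n\beta,\qquad a_5=\frac1\sigma,\qquad a_3=t,\qquad (\lambda,P_2,Q_2)=\sigma^2(L,P,Q),\qquad R=\frac\zeta\lambda .$$
We work in the region $L>0$, $\beta>0$, $t>s$. There $S=n^2(\beta+O(1/n))$ and $S'=O(1)$. Hence $\bar\varphi$, $\bar\psi$ and $R$ are smooth functions of the unknowns, of $D$ and of $1/n$, and they vanish at $1/n=0$.

Multiply \eqref{eq: level} by $2/(n\sigma^2)$ for $\ell\le4$, and by $1/n$ for $\ell=5$. By \eqref{eq: sums}, equation \eqref{eq: R} has the form
\begin{equation}\label{eq: zeta}
\zeta=\delta+\zeta^2\,O(1/n).
\end{equation}
All six equations now extend smoothly to $1/n=0$. There, for $\ell\le4$, they become
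$$a_\ell^2\bigl(1+\lim P_\ell/\sigma^2\bigr)=2\lim Q_\ell/\sigma^2,$$
with $(a_1,a_2,a_3,a_4)=(r,1,t,s)$. The summand $1$ on the left comes from the term $m=5$ of \eqref{eq: level}. Insert the formulas of Lemma \ref{lemma: Gram}, and note that $\xi/\sigma^2$ tends to $\xi_0=L/(16(s-t))$. Up to non-zero factors, the equations for $\ell=1,2,3,4$ are
\begin{equation}\label{eq: limit}
r^2(3+2P)-\frac{rL}2=8Q,\qquad 1+P=2Q,\qquad 16t=L,\qquad s^2P+\frac{sL}{16}=14s^2+2Q .
\end{equation}
The other two equations are
\begin{equation}\label{eq: limit 2}
\beta\,(L+3r+4+8t+112s)=\frac32,\qquad \zeta=\delta .
\end{equation}

The system \eqref{eq: limit} is linear in $L,t,P,Q$. Eliminating $t$ and $Q$ leaves
$$(2r^2-4)P-\frac r2L=4-3r^2,\qquad (s^2-1)P+\frac s{16}L=14s^2+1 ,$$
whose determinant is positive. Using $r^2=5r-2$, one finds
$$L=31r+60\approx201.41,\qquad P=\frac{265r-484}{68}\approx10.66,\qquad t=\frac L{16}\approx12.59 .$$
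Then \eqref{eq: limit 2} gives $\beta=3/(5L)$. Since $s\approx1.64$, this solution lies in our region. The Jacobian of \eqref{eq: limit}--\eqref{eq: limit 2} is block triangular and invertible.

By the implicit function theorem, the six equations have a solution which depends smoothly on $(1/n,D)$ near $(0,0)$. If $\delta=0$, then $\zeta$ is small and \eqref{eq: zeta} forces $\zeta=0$, so that $R=0$.

\subsection{Recovering the parameters}
It remains to find the $u_\nu$ which produce, through \eqref{eq: moments}, the values $\bar\psi,\bar\varphi,P_2,Q_2$ just obtained. Write $u_\nu=\sigma U_\nu$. As $\pi\ne\pi'$, the equations \eqref{eq: moments} amount to prescribing the value of the map
$$\Psi(U)=\bigl(\av U,\ \av{U^{-1}},\ \av{U^2},\ \av{U^{-2}}\bigr),\qquad U\in(\mathbb R\setminus\{0\})^8 .$$
As $(1/n,D)\to(0,0)$ we have $\pi\to0$ and $\pi'\to st$. So the prescribed value tends to $(0,0,A,A'/\xi_0^2)$, where
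$$A'=\frac{2Q}{st}\approx0.565,\qquad A=2P-A'\approx20.75,\qquad \xi_0=\frac t{s-t}\approx-1.150 .$$
In particular, $A$ and $A'$ are positive and $AA'>\xi_0^2$. Hence there are distinct positive numbers $V_1,V_2$ with
$$V_1^2+V_2^2=2A,\qquad V_1^2V_2^2=\xi_0^2A/A' .$$
Let $U^0$ have each of $\pm V_1,\pm V_2$ as a coordinate twice. Then $\Psi(U^0)=(0,0,A,A'/\xi_0^2)$.

The map $\Psi$ is a submersion at $U^0$. Indeed, a linear relation between the gradients of its components gives a function $c_1+c_2U^{-2}+c_3U+c_4U^{-3}$ which vanishes at $\pm V_1,\pm V_2$. Its even and odd parts then vanish separately at $V_1$ and $V_2$, so all the $c_i$ are zero.

Consequently, for $n$ large and $|D|$ small, the solutions of \eqref{eq: moments} in a fixed small neighborhood of $U^0$ form a non-empty manifold of dimension $8-4=4$. For these, the roots of \eqref{eq: quadratics} are real. For the first equation this holds because $\pi<0$. For the second, it holds because $\pi'\to st>0$ and $|u'_\nu|\to\infty$ uniformly as $n\to\infty$.

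Fix one such $n$ provided by Lemma \ref{lemma: design}. Equation \eqref{eq: cluster} holds on all edges, by Lemma \ref{lemma: cross edges} and \eqref{eq: level}, and \eqref{eq: R} holds by construction. By \eqref{eq: sums}, the sum in \eqref{eq: row sum} is a smooth function of $D$ alone. Finally, each $u_\nu$ is the mean of the reciprocals of two of the weights, so the resulting arrays form an embedded $4$-manifold. This completes the proof of Proposition \ref{prop: cluster}.

\section{Isometry classes and non-compact forms}\label{sec: isometry}

We now show that our families are not produced by diffeomorphisms.

\begin{lemma}\label{lemma: isometry}
Let $G$ be a connected semi-simple Lie group and $H$ a closed subgroup with $N_G(H)/H$ finite. Then every isometry class contains only finitely many $G$-invariant pseudo-Riemannian metrics on $G/H$.
\end{lemma}

\begin{proof}
Fix an invariant metric $g$. Let $I$ be the identity component of its isometry group, with Lie algebra $\mathfrak i$. If $g'$ is invariant, then an isometry $f:(G/H,g')\to(G/H,g)$ pushes the vector fields of $\mathfrak g$ forward, and so defines a homomorphism $f_*:\mathfrak g\to\mathfrak i$.

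The homomorphisms $\mathfrak g\to\mathfrak i$ form a real algebraic set, which has finitely many connected components. A homomorphism with $H^1(\mathfrak g,\mathfrak i)=0$ has an open $I$-orbit in this set \cite{NR}, and this cohomology always vanishes by Whitehead's lemma. So there are finitely many orbits.

Suppose that isometries $f_1,f_2$, defined on invariant metrics $g_1,g_2$, give homomorphisms in the same orbit. After composing $f_1$ with an element of $I$, the diffeomorphism $f_2^{-1}f_1$ commutes with $G$. It is then right translation by an element of $N_G(H)/H$, and it carries $g_1$ to $g_2$. So each orbit accounts for finitely many metrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moduli}]
Part (i) follows from Lemma \ref{lemma: isometry}, since the Weyl group is finite. For (ii), observe that negative weights occur only on edges between a row and a column of the same cluster. There are $\kappa n^2$ such edges, and each accounts for at most two planes $\mathfrak m_\alpha$. So the index is at most $4\kappa n^2\le nN$. Here $n$ is independent of $N$, while $\dim G/T\ge N(N-1)$.
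\end{proof}

The same solutions give metrics on non-compact spaces whose isotropy is far from a maximal compact subgroup. By \cite{BL}, these spaces carry no invariant Riemannian Einstein metric of negative scalar curvature.

\begin{cor}
Let $G'$ be a connected, non-compact, simple Lie group with a compact Cartan subgroup $T$ of sufficiently large dimension. Then $G'/T$ carries a smooth family of dimension at least $c\dim T$ of invariant pseudo-Riemannian metrics with $\Ric(g)=-g$. Each of them is isometric to only finitely many of the others.
\end{cor}

\begin{proof}
Let $\mathfrak g$ be the compact form of $\mathfrak g'$. The pairs $(\mathfrak g',\mathfrak t)$ and $(\mathfrak g,\mathfrak t)$ have the same complexification. Real numbers $x_\alpha\ne0$ define an invariant metric $\sum x_\alpha(-B)|_{\mathfrak m_\alpha}$ for each pair, and these two metrics also have the same complexification. The Ricci tensor is obtained from the bracket and the metric by contractions, so \eqref{eq: Ricci} holds for both. Thus Theorem \ref{thm: main} gives a family with $\Ric(g)=g$ on $G'/T$. Replacing $g$ by $-g$ does not change the Ricci tensor, and the last claim is Lemma \ref{lemma: isometry}.
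\end{proof}

\end{document}
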